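# Nehari's theorem for multiplicative Hankel forms beyond the Hilbert–Schmidt class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is a $p>2$ such that every multiplicative Hankel form in the Schatten class $\mathcal S_p$ has a bounded symbol. This extends Helson's theorem and disproves a conjecture suggested by Brevig and Perfekt. For forms supported on the square-free integers we find the exact range: Nehari's theorem holds in $\mathcal S_p$ if and only if $p\le4$. We also construct a form in $\bigcap_{p>4}\mathcal S_p$ with no symbol in any $L^q$, $q>2$, and show that both exponents are optimal.

## 1. Introduction

For $\varphi\in H^2(\mathbb T^\infty)$ let $H_\varphi=(\hat\varphi(\kappa+\lambda))_{\kappa,\lambda\ge0}$. Identifying $\kappa$ with the integer $\prod p_j^{\kappa_j}$ turns $H_\varphi$ into a multiplicative Hankel matrix $(\varrho_{mn})$. A *symbol* of $H_\varphi$ is a function $\psi\in L^2$ with $P\psi=\varphi$, where $P$ is the Riesz projection. We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|_{L^p}$ for Lebesgue norms. Integrals over tori are normalized.

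For which $p$ does every $H_\varphi\in\mathcal S_p$ have a bounded symbol? The following was known.

* Helson [7] proved that this holds for $p\le2$.
* Ortega-Cerdà and Seip [9] found bounded forms without bounded symbols.
* Brevig and Perfekt [5] proved failure for $p>5.7388\ldots$, and suggested the conjecture that it fails for every $p>2$.
* Bampouras [2] proved failure for every $p>4$, and singled out the endpoint $p=4$ as an open case.

In two variables the answer is positive for every finite $p$ [3]. On $\mathbb T^\infty$ one needs estimates independent of the dimension, and no positive result beyond Helson's was known (see [2]). We prove three results.

**Theorem 1.** *There is an absolute constant $p_1>2$ such that every $H_\varphi\in\mathcal S_{p_1}$ has a symbol $\psi$ with $\|\psi\|_{L^\infty}\le\|H_\varphi\|_{p_1}$.*

Thus the conjecture in [5] is false.

Call $H_\varphi$ *square-free* if $\varrho_n=0$ unless $n$ is square-free, that is, if $\varphi$ has degree at most one in each variable. The test forms used in [2, 5, 9] are all square-free.

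**Theorem 2.** *Every square-free $H_\varphi\in\mathcal S_4$ has a symbol $\psi$ with $\|\psi\|_{L^\infty}\le\|H_\varphi\|_4$.*

**Theorem 3.** *There is a square-free $H_\varphi\in\bigcap_{p>4}\mathcal S_p$ with no symbol in $\bigcup_{q>2}L^q$. In contrast, every $H_\varphi\in\mathcal S_4$, square-free or not, has a symbol in $L^4$.*

Theorem 3 strengthens the main theorems of [5] and [2]. Together with Theorem 2, it solves the problem for square-free forms, including the endpoint. For general forms, the existence of bounded symbols remains open when $p_1<p\le4$. We have not computed $p_1$, and our proof gives a value close to $2$.

Section 2 reduces Theorems 1 and 2 to a vector-valued problem in one variable. Theorem 2 is proved in Section 3, Theorem 1 in Sections 4 and 5, and Theorem 3 in Section 6.

## 2. Reduction to one variable

Let $Y$ be a linear space of square matrices of a fixed finite size, normed by $\|\cdot\|_p$. Let $X$ be the same space with the dual norm for the pairing $\langle y,\xi\rangle=\operatorname{tr}(y\xi^*)$. For a $Y$-valued function $\Phi$ analytic near $\overline{\mathbb D}$, put
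$$H_\Phi=(\hat\Phi(j+k))_{j,k\ge0},\qquad S^*\Phi=\frac{\Phi-\Phi(0)}z,\qquad \langle\Phi,f\rangle=\int_{\mathbb T}\langle\Phi(z),f(z)\rangle,$$
$$N(\Phi)=\sup\Big\{|\langle\Phi,f\rangle|:\ f\in H^1(X),\ \int\|f\|_X\le1\Big\}.$$

Let $\Phi\ne0$. By Montel's theorem there is an $f\in H^1(X)$ such that $\langle\Phi,f\rangle=N(\Phi)$ and $F=\|f\|_X$ has integral $1$. We call $f$ a *dual function* of $\Phi$, and $F$ its *density*. If $\Psi$ is bounded and $Y$-valued with $P\Psi=\Phi$, then
$$N(\Phi)\le\int F\,\|\Psi\|_p. \tag{2.1}$$
For scalar $g\in H^\infty$ and $\zeta\in\mathbb C$ we have $\operatorname{Re}\langle\Phi,(1+\zeta g)f\rangle\le N(\Phi)\int|1+\zeta g|F$, with equality at $\zeta=0$. Differentiation gives
$$\langle\Phi,gf\rangle=N(\Phi)\int\bar gF. \tag{2.2}$$

Let $Y_{d,n}$ be the space of matrices $H_\psi$, where $\psi$ is a polynomial in $d$ variables of degree at most $n$ in each. As in Helson's proof, we treat one variable at a time.

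**Lemma 4.** *Fix $p\ge1$ and $n$. Suppose that*
$$N(\Phi)\le\|H_\Phi\|_p \tag{2.3}$$
*for every $d$ and every $Y_{d,n}$-valued polynomial $\Phi$ of degree at most $n$. Then*
$$|\langle\varphi,f\rangle|\le\|H_\varphi\|_p\|f\|_{L^1} \tag{2.4}$$
*for all analytic polynomials $f,\varphi$ such that $\varphi$ has degree at most $n$ in each variable.*

*Proof.* We use induction on the number $d$ of variables, the case $d=0$ being trivial. Take $Y=Y_{d-1,n}$. A polynomial $g$ in $d-1$ variables defines $\xi_g\in X$ by $\langle H_\psi,\xi_g\rangle=\langle\psi,g\rangle$. By induction, $\|\xi_g\|_X\le\|g\|_{L^1}$. The function $\Phi(z)=H_{\varphi(z,\cdot)}$ satisfies $H_\Phi=H_\varphi$. Pair it with $z\mapsto\xi_{f(z,\cdot)}$ and apply (2.3). ∎

Setting variables equal to zero compresses $H_\varphi$. Taking Fejér means averages matrices that have the same singular values as $H_\varphi$. Hence $\varphi$ is an $H^2$-limit of polynomials $\varphi_j$ with $\|H_{\varphi_j}\|_p\le\|H_\varphi\|_p$, and these forms are square-free if $H_\varphi$ is.

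Inequality (2.4) passes to the limit. The Hahn–Banach theorem then gives a symbol with $\|\psi\|_{L^\infty}\le\|H_\varphi\|_p$. It therefore suffices to prove (2.3) for $p=4$, $n=1$, and for one $p>2$ and all $n$.

## 3. Proof of Theorem 2

For a polynomial $\varphi$, let $S^{*\kappa}\varphi=P(\bar z^\kappa\varphi)$. Then
$$\|H_\varphi\|_4^4=\sum_{\kappa\ge0}\|S^{*\kappa}\varphi\|_{L^4}^4. \tag{3.1}$$
Indeed, on both sides the term $\hat\varphi(a)\overline{\hat\varphi(b)}\hat\varphi(c)\overline{\hat\varphi(d)}$, where $a+c=b+d$, occurs $\prod_j(1+\min(a_j,b_j,c_j,d_j))$ times. Identities of this kind go back to [8, 10].

By (3.1), $Y=Y_{d,1}$ is isometric to a subspace of a space $L^4(\mu)$. Under this identification, $\Phi=x+zy$ satisfies
$$\|H_\Phi\|_4^4=\int B(x,y)\,d\mu,\qquad B(x,y)=|x|^4+4|x|^2|y|^2+2|y|^4. \tag{3.2}$$

To use (2.1) we need a symbol with values in $Y$. We therefore construct one that depends linearly on $x$ and $y$.

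**Lemma 5.** *Let $t\ge0$ and $s=t^2\le1/3$, and put*
$$F(z)=\frac{|1+tz|^2}{1+s},\qquad \nu=\frac{s}{2(1-s)}.$$
*Given $x,y\in\mathbb C$, define $a,b$ by $x=(1-s)a-2tb$ and $y=ta+b$. Then*
$$\psi(z)=yz+\frac{x-\nu b\bar z}{1+t\bar z}$$
*satisfies $P\psi=x+yz$ and $\int F|\psi|^4\le B(x,y)$.*

Without the term $\nu b\bar z$, this is the Adamyan–Arov–Krein formula $P((x+yz)\bar h)/\bar h$ with $h=1+tz$.

*Proof.* The first claim is clear. Put $w=\bar z$ and $c=-\nu b$. Then
$$(1+tw)(w\psi)^2=y^2+y(2x+ty)w+(x^2+2cy)w^2+x(2c-tx)w^3+\frac{(c-tx)^2w^4}{1+tw}.$$
By homogeneity and continuity we may take $a=1$. With $k=2s-\nu$, Parseval's identity gives
$$(1+s)\int F|\psi|^4=|u_0+bu_1+b^2u_2|^2,$$
where
$$\begin{aligned}
u_0&=\big(s,\ t(2-s),\ (1-s)^2,\ -t(1-s)^2,\ s(1-s)^{3/2}\big),\\
u_1&=\big(2t,\ 2-4s,\ 2t(k-2),\ 2(1-s)k,\ -2tk(1-s)^{1/2}\big),\\
u_2&=\big(1,\ -3t,\ 2k,\ -4t(k-s),\ k^2(1-s)^{-1/2}\big).
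\end{aligned}$$
Using $2(1-s)\nu=s$, we find
$$|u_0|^2=1+s,\qquad u_0\cdot u_1=0,\qquad |u_1|^2=4(1+s+\nu^2),$$
$$u_0\cdot u_2=-2s(1+s)+s(1-s)\nu^2,\qquad u_1\cdot u_2=-4t(1+s)(1-\nu)^2+2t\nu^3.$$
Since $s/2\le\nu\le3s/4$, we have $s\le k\le3s/2\le1/2$. Hence
$$|u_2|^2\le1+9s+9s^2+4s^3+\tfrac1{10}\le(1+s)(2+8s).$$

Next put $D=s+2tb$. Then
$$\begin{pmatrix}x&y\\y&0\end{pmatrix}=O\begin{pmatrix}1&b\\b&-D\end{pmatrix}O^T,\qquad O=\frac1{\sqrt{1+s}}\begin{pmatrix}1&-t\\t&1\end{pmatrix}.$$
The matrix $O$ is orthogonal, so taking $\mathcal S_4$ norms gives
$$B(x,y)=1+4|b|^2+2|b|^4+4|b|^2|D|^2-4\operatorname{Re}(b^2\bar D)+|D|^4.$$
Subtract, discard $|D|^4$, and use $\operatorname{Re}b^2\le|b|^2$. This yields
$$B(x,y)-\int F|\psi|^4\ge|b|^2\big(A_0+A_1\operatorname{Re}b+8s|b|^2\big),$$
where
$$A_0=s^2\Big(4-\frac{4+2s(1-s)}{4(1-s)^2(1+s)}\Big),\qquad A_1=8t\Big(s-2s\nu+\nu^2-\frac{\nu^3}{2(1+s)}\Big).$$
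The fraction in $A_0$ increases to $15/8$ on $[0,1/3]$, so $A_0\ge2s^2$. Since $\nu\le3s/4\le1/4$, we have $0\le A_1\le8ts$. The difference is therefore at least $2|b|^2(s-2t|b|)^2\ge0$. ∎

We now prove (2.3) for $p=4$, $n=1$. Choose $\Phi=x+zy$ maximizing $N(\Phi)$ subject to $\|H_\Phi\|_4=1$, and let $C$ be the maximum. Let $f$ be a dual function of $\Phi$, with density $F$.

By (2.2), $C\hat F(j)=\langle S^{*j}\Phi,f\rangle$ for $j\ge0$. In particular, $\hat F(j)=0$ for $j\ge2$. By maximality,
$$1+\operatorname{Re}\big(\zeta\hat F(1)\big)=C^{-1}\operatorname{Re}\langle\Phi+\zeta y,f\rangle\le\Big(\int B(x+\zeta y,y)\,d\mu\Big)^{1/4}.$$
Equality holds at $\zeta=0$, so differentiation gives
$$\hat F(1)=\int(|x|^2+2|y|^2)\bar xy\,d\mu.$$
For $v\ge0$ we have
$$3(1+4v+2v^2)^2-16v(1+2v)^2=3+4v(v-1)^2(3v+2)>0.$$
Taking $v=|y/x|^2$ shows that $(|x|^2+2|y|^2)|xy|\le\frac{\sqrt3}4B(x,y)$. Thus $|\hat F(1)|\le\sqrt3/4$.

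After a rotation of $z$, it follows that $F=|1+tz|^2/(1+t^2)$ with $0\le t\le1/\sqrt3$. Apply Lemma 5 at each point of the measure space. By linearity, the resulting function $\Psi$ takes values in $\operatorname{span}\{x,y\}\subset Y$. By (2.1), Hölder's inequality and (3.2),
$$C^4\le\int F\|\Psi\|_4^4\le\int B(x,y)\,d\mu=1.$$
This proves Theorem 2. ∎

## 4. Three lemmas on Schatten norms

In Sections 4 and 5, $p=2+\varepsilon$ with $0<\varepsilon\le1/2$. **All implied constants are absolute.** In particular, they do not depend on $p$, on degrees, or on the sizes of matrices.

**Lemma 6.** *If $\Phi$ is matrix-valued and analytic near $\overline{\mathbb D}$, then*
$$\|H_\Phi\|_p^p\ge\int\|\Phi\|_p^p+\|H_{S^*\Phi}\|_p^p, \tag{4.1}$$
$$\Big(\int\|\Phi\|_p^6\Big)^{1/6}=O(\|H_\Phi\|_p). \tag{4.2}$$

*Proof.* Let $R=H_\Phi^*H_\Phi$. Deleting its first block row and column gives $R_1=H_{S^*\Phi}^*H_{S^*\Phi}$, and $\operatorname{tr}R-\operatorname{tr}R_1=\int\operatorname{tr}\Phi^*\Phi$.

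For $s>0$ we have $\det(1+sR)=\det(1+sR_1)\det Q$, where the Schur complement $Q$ satisfies
$$\langle Q\xi,\xi\rangle=\min\{\|v\|^2+s\|H_\Phi v\|^2:\ v_0=\xi\}.$$
Identify $v$ with $\sum_{k\ge0}v_k\bar z^k$. Then $H_\Phi v=P(\Phi v)$, so the expression being minimized is at most $\int\langle Wv,v\rangle$, where $W=1+s\Phi^*\Phi$.

The Wiener–Masani factorization theorem [12] gives $W=G^*G$ with $G$ and $G^{-1}$ bounded and anti-analytic. Put $G_0=\int G$. The choice $v=G^{-1}G_0\xi$ shows that $Q\le G_0^*G_0$. Therefore
$$\log\det Q\le2\log|\det G_0|=\int\log\det W.$$
With $g(u)=u-\log(1+u)$, we have proved
$$\operatorname{tr}g(sR)\ge\int\operatorname{tr}g(s\Phi^*\Phi)+\operatorname{tr}g(sR_1).$$
Since $2<p<4$, the integral $\int_0^\infty g(su)s^{-1-p/2}\,ds$ is a finite positive multiple of $u^{p/2}$. Integrating in $s$ proves (4.1).

For (4.2), assume $\|H_\Phi\|_p=1$ and put $T_j=z^jS^{*j}\Phi$. Iterating (4.1) gives $\sum_j\|T_j\|_{L^p}^p\le1$, where Lebesgue norms are $\mathcal S_p$-valued. Choose $j_k\in[2^k-1,2^{k+1}-1)$ with $\|T_{j_k}\|_{L^p}\le2^{-k/p}$.

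Then $\Phi=\sum_{k\ge0}Q_k$, where $Q_k=T_{j_k}-T_{j_{k+1}}$ has degree less than $2^{k+2}$ and $\|Q_k\|_{L^2}\le2^{1-k/p}$. Applying linear functionals and the Cauchy–Schwarz inequality gives $\|Q_k\|_{L^\infty}\le2^{1+k/2}\|Q_k\|_{L^2}$. Hence $\|Q_k\|_{L^6}=O(2^{k/3-k/p})$, which is summable uniformly for $p\le5/2$. ∎

**Lemma 7.** *Let $\|x\|_p=1$, and let $\ell$ be a linear functional on $\mathcal S_p$ with $\|\ell\|=\ell(x)=1$. Put $q(y)=\|x+y\|_p-1$. If $y,y'\in\ker\ell$ have norm at most $r$, then*
$$0\le q(y)\le2\|y\|_p^2,\qquad |q(y)-q(y')|\le8r\|y-y'\|_p.$$

*Proof.* We have $\|x\pm y\|_p\ge1$. The inequality of Ball, Carlen and Lieb [1] implies
$$\|x+y\|_p^2+\|x-y\|_p^2\le2+2(p-1)\|y\|_p^2,$$
which gives the first claim. Thus $q$ is convex and takes values in $[0,8r^2]$ on the ball of radius $2r$ in $\ker\ell$. Such a function is $8r$-Lipschitz on the ball of radius $r$. ∎

The error in the next lemma does not depend on the size of $A$ itself.

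**Lemma 8.** *Let $\Pi$ be an orthogonal projection, let $A$ and $K=\Pi K\Pi$ have finite rank, and put $D=\Pi A\Pi$. If $\|A\Pi\|_p,\|\Pi A\|_p,\|K\|_p\le\delta$, then*
$$\|A+K\|_p^p-\|A\|_p^p=\|D+K\|_p^p-\|D\|_p^p+O(\varepsilon\delta^p).$$

*Proof.* We may work in finite dimensions. Replacing each of $T=A,K$ by $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, and $\Pi$ by $\Pi\oplus\Pi$, we may assume that $A$ and $K$ are self-adjoint.

The derivative of $\|A+tK\|_p^p$ at $t=0$ is $p\operatorname{tr}(A|A|^\varepsilon K)$. It is therefore enough to prove
$$\big|\operatorname{tr}\big((A|A|^\varepsilon-D|D|^\varepsilon)K\big)\big|\le2\varepsilon\|A\Pi\|_p^{p-1}\|K\|_p. \tag{4.3}$$
Indeed, we can then apply (4.3) to $A+tK$ and integrate over $0\le t\le1$.

Let $M$ be positive and invertible on the range of $\Pi$, with $M^2\ge\Pi A^2\Pi\ge D^2$. For $|\zeta|<1$ put $r=1+\operatorname{Re}\zeta\in(0,2)$. The function $u^{r/2}$ is operator monotone, and Hansen's inequality [6] gives $\Pi|A|^r\Pi\le(\Pi A^2\Pi)^{r/2}$. Hence $\Pi|A|^r\Pi\le M^r$ and $|D|^r\le M^r$. Consequently
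$$Z(\zeta):=\Pi A|A|^\zeta\Pi-D|D|^\zeta=M^{r/2}V_\zeta M^{r/2}$$
with $V_\zeta$ of operator norm at most $2$.

By Hölder's inequality, the analytic function
$$\phi(\zeta)=\operatorname{tr}\big(M^{(\varepsilon-\zeta)/2}Z(\zeta)M^{(\varepsilon-\zeta)/2}K\big)$$
is bounded by $2\|M\|_p^{p-1}\|K\|_p$ on the unit disc. Also $\phi(0)=0$. Apply the Schwarz lemma at $\zeta=\varepsilon$, and let $M\to(\Pi A^2\Pi)^{1/2}$. This gives (4.3). ∎

## 5. Proof of Theorem 1

We prove (2.3) for all $Y$ and all degrees $n$, provided $\varepsilon$ is smaller than an absolute constant. We first show that a worst counterexample is nearly constant after a Möbius transformation. Near a constant, the two sides of (2.3) have matching second-order terms, and the Schatten norm has an additional positive term of order $p<3$.

### Step 0. Möbius invariance

For an automorphism $m$ of $\mathbb D$, define $\Phi^m$ by
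$$\int\Phi^m\bar g=\int\Phi\,\overline{(g\circ m)m'},\qquad g\in H^1.$$
The map $f\mapsto(f\circ m)m'$ is an isometry of $H^1(X)$ onto itself, and $g\mapsto(g\circ m)\sqrt{m'}$ is unitary on $H^2$. Hence $N(\Phi^m)=N(\Phi)$, and $H_{\Phi^m}$ has the same singular values as $H_\Phi$. For $m_a(z)=(z-a)/(1-\bar az)$,
$$\Phi^{m_a}(0)=(1-|a|^2)\sum_{k\ge0}(k+1)a^k\hat\Phi(k). \tag{5.1}$$

Fix $Y$ and $n$. Let $\mathcal V$ be the set of all $\Phi^m$ with $\Phi$ a $Y$-valued polynomial of degree at most $n$. Its elements are analytic near $\overline{\mathbb D}$ and have Hankel matrices of finite rank. The set is Möbius invariant. It is also $S^*$-invariant, because $S^*(\Phi^m)=(P(\bar m\Phi))^m$.

By compactness and Möbius invariance, $N(\Phi)/\|H_\Phi\|_p$ attains a maximum $C$ on $\mathcal V\setminus\{0\}$. **Assume that $C>1$**, and let $\Phi$ be a maximizer.

### Step 1. The maximizer is nearly constant

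Normalize so that $N(\Phi)=1$. Then $E:=\|H_\Phi\|_p^p=C^{-p}<1$. Factor a dual function as $f=h^2u$, where $h$ is scalar and outer with $|h|^2=F$. Then $u\in H^\infty(X)$ has norm $1$ almost everywhere.

Define an antilinear Hankel operator $\Gamma$ on scalar $H^2$ by
$$\langle\Gamma g_1,g_2\rangle=\langle\Phi,g_1g_2u\rangle.$$
It is a contraction and $\langle\Gamma h,h\rangle=1$, so $\Gamma h=h$. Its matrix entries decay geometrically. Thus $\Gamma$ is compact and $h$ is analytic near $\overline{\mathbb D}$. In particular, $F$ is smooth.

Let $k_a$ be the normalized Szegő kernel. Bonsall's theorem [4], with the constant from [11], states that
$$\|\Gamma\|\le2\sqrt e\,\sup_{a\in\mathbb D}\|\Gamma k_a\|.$$
The supremum is attained because $\Gamma$ is compact. The unitaries in Step 0 permute the $k_a$ up to unimodular factors. After transforming $\Phi$ and $f$, we may therefore assume that it is attained at $a=0$.

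Put $\gamma_j=\Gamma z^j=S^{*j}\gamma_0$ and $\lambda_j=\|\gamma_j\|_{L^2}^2\le1$. Since $\Gamma k_a=\sqrt{1-|a|^2}\sum a^j\gamma_j$, we obtain
$$\lambda_0\ge\frac1{4e},\qquad \langle\gamma_0,\gamma_1\rangle=0. \tag{5.2}$$
The function $\gamma_j$ is the Riesz projection of $z\mapsto\langle S^{*j}\Phi(z),u(z)\rangle$. Hence
$$\lambda_j^{p/2}\le\int\|S^{*j}\Phi\|_p^p. \tag{5.3}$$

Write $h=\sum h_jz^j$ and $\mu=|h_0|^2+|h_1|^2$. The function $(S^{*2}h)hu$ has $H^1(X)$-norm at most $\sqrt{1-\mu}$, and its pairing with $S^{*2}\Phi$ equals $1-\mu$. So $N(S^{*2}\Phi)\ge\sqrt{1-\mu}$. By the definition of $C$,
$$\|H_{S^{*2}\Phi}\|_p^p\ge E(1-\mu)^{p/2}.$$
Applying (4.1) twice and using (5.3), we get
$$\lambda_0^{p/2}+\lambda_1^{p/2}\le E\big(1-(1-\mu)^{p/2}\big)\le\tfrac p2\mu\le\mu+\tfrac\varepsilon2.$$

Now $\langle\gamma_j,h\rangle=\langle\Gamma h,z^j\rangle=h_j$, so $\gamma_j=h_jh+r_j$ with $r_j\perp h$. Since $\lambda\le\lambda^{p/2}+\varepsilon/2$ on $[0,1]$,
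$$\|r_0\|_{L^2}^2+\|r_1\|_{L^2}^2=\lambda_0+\lambda_1-\mu=O(\varepsilon).$$
For small $\varepsilon$, (5.2) shows that $|h_0|$ is bounded below and that $h_0\bar h_1=-\langle r_0,r_1\rangle=O(\varepsilon)$. Thus $\|\gamma_1\|_{L^2}=O(\sqrt\varepsilon)$. From $h_0S^*h=\gamma_1-S^*r_0$ we then obtain
$$1-|h_0|^2=\|S^*h\|_{L^2}^2=O(\varepsilon).$$

It follows that $\int\|\Phi\|_p^p\ge\lambda_0^{p/2}\ge1-O(\varepsilon)$. Since $E<1$, (4.1) gives $\int\|S^*\Phi\|_p^p=O(\varepsilon)$. Therefore
$$\|\Phi(0)\|_p\ge1-O(\varepsilon^{1/p}).$$

Make one more Möbius transformation so that $\|\Phi^{m_a}(0)\|_p$ is largest at $a=0$. This is possible because (5.1) tends to $0$ as $|a|\to1$. The last estimate remains true, and (4.1) gives
$$\|H_{S^*\Phi}\|_p^p\le1-\|\Phi(0)\|_p^p=O(\varepsilon^{1/p}).$$
Finally, rescale $\Phi$ so that $x=\Phi(0)$ has $\|x\|_p=1$. We have obtained a maximizer for which
$$\tau:=\|H_{S^*\Phi}\|_p=O(\varepsilon^{1/p^2}). \tag{5.4}$$

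### Step 2. Decomposition

Let $\ell(y)=\operatorname{tr}(y\xi^*)$, where $\|\xi\|_{p'}=\ell(x)=1$ and $p'$ is the conjugate exponent. Applying $\ell$ to every block of a block matrix is a contraction in $\mathcal S_p$, since the adjoint map $T\mapsto T\otimes\xi$ is an isometry in $\mathcal S_{p'}$. Write
$$\Phi=(1+\eta)x+\beta,\qquad \eta=\ell(\Phi)-1.$$
Then $\beta$ takes values in $Y\cap\ker\ell$, and $\eta$ and $\beta$ vanish at $0$. Applying $\ell$ to (5.1) and using maximality at $a=0$ gives
$$\hat\eta(1)=0. \tag{5.5}$$

We have $\|H_{S^*\eta}\|_p\le\tau$ and $\tau_\beta:=\|H_{S^*\beta}\|_p\le2\tau$. By (4.2), applied to $S^*\eta$ and $S^*\beta$, the $L^6$ norms of $\eta$ and $\beta$ are $O(\tau)$. Put
$$I=\int\|x+\beta\|_p=1+O(\tau^2),$$
where the estimate follows from Lemma 7.

### Step 3. An upper bound for $N(\Phi)$

Let $f$ and $F$ now be a dual function and density of the present $\Phi$. As in Step 1, $F$ is smooth. Put $F_+=\sum_{k\ge1}\hat F(k)z^k$. By (2.2) and the definition of $C$,
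$$N(\Phi)\|F_+\|_{L^2}^2=\langle S^*\Phi,\bar zF_+f\rangle\le C\tau\|F_+\|_{L^2}\|F\|_{L^2}.$$
Here $N(\Phi)=C\|H_\Phi\|_p\ge C$ and $\|F\|_{L^2}^2=1+2\|F_+\|_{L^2}^2$. Since $\tau$ is small, we conclude that $\|F-1\|_{L^2}=O(\tau)$.

Let $w=1+\eta-\bar\eta$ and $\Psi=wx+\beta$. Then $\Psi$ is $Y$-valued, $P\Psi=\Phi$, and $1\le|w|\le1+2(\operatorname{Im}\eta)^2$. By Lemma 7,
$$\|\Psi\|_p=|w|\big(1+q(\beta/w)\big)\le1+2(\operatorname{Im}\eta)^2+q(\beta)+O(|\eta|\,\|\beta\|_p^2).$$
Integrate against $F$. By Hölder's inequality and the $L^6$ bounds, the last term contributes $O(\tau^3)$. Replacing $F$ by $1$ in the other terms also costs $O(\tau^3)$. Since $\int2(\operatorname{Im}\eta)^2=\|\eta\|_{L^2}^2$, (2.1) gives
$$N(\Phi)\le I+\|\eta\|_{L^2}^2+O(\tau^3). \tag{5.6}$$

### Step 4. The corresponding expansion of $\|H_\Phi\|_p$

Let $e_0$ be the first basis vector of $\ell^2$, and let $\Pi$ be the projection onto $e_0^\perp$. Scalar matrices act on block matrices in the usual way. Put
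$$v=(\hat\eta(k))_{k\ge0},\qquad \mathbf x=e_0e_0^T\otimes x,$$
$$A=H_{x+\beta}=\mathbf x+H_\beta,\qquad K=(\Pi H_\eta\Pi)\otimes x.$$
Then $\|A\Pi\|_p=\|\Pi A\|_p=\tau_\beta$, $\|H_\beta\|_p\le2\tau_\beta$ and $\|K\|_p\le\tau$. Moreover,
$$H_{1+\eta}=(e_0+v)(e_0+v)^T+L,\qquad L=\Pi H_\eta\Pi-vv^T=\Pi L\Pi.$$

A rotation in the span of $e_0$ and $v$ gives a unitary $U$ with $\|U-1\|=O(\tau)$ and $U(e_0+v)=(1+\|\eta\|_{L^2}^2)^{1/2}e_0$. Thus
$$UH_\Phi U^T=(1+\|\eta\|_{L^2}^2)\mathbf x+G,\qquad G=U(H_\beta+L\otimes x)U^T,$$
and $\|G-H_\beta-K\|_p=O(\tau^2)$.

The functional $\ell_0(T)=\ell(T_{00})$ has norm $1$, equals $1$ at $\mathbf x$, and annihilates $H_\beta+K$. Since $\ell$ annihilates every block of $H_\beta$, and $\|\Pi U^Te_0\|=O(\tau)$, we have
$$\ell_0(G)=e_0^TULU^Te_0=O(\tau^3).$$
We can therefore write $UH_\Phi U^T=\alpha(\mathbf x+G')$, where
$$\alpha=1+\|\eta\|_{L^2}^2+O(\tau^3),\qquad \ell_0(G')=0,\qquad \|G'-H_\beta-K\|_p=O(\tau^2).$$
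Lemma 7, applied at $\mathbf x$, gives $\|\mathbf x+G'\|_p=\|A+K\|_p+O(\tau^3)$ and $\|A+K\|_p=1+O(\tau^2)$. Hence
$$\|H_\Phi\|_p=\|A+K\|_p+\|\eta\|_{L^2}^2+O(\tau^3). \tag{5.7}$$

### Step 5. The gain of order $\tau^p$

Put $D=\Pi A\Pi=\Pi H_\beta\Pi$. By (4.1), $\|A\|_p^p\ge I^p+\tau_\beta^p$. Lemma 8 now gives
$$\|A+K\|_p^p\ge I^p+\Delta-O(\varepsilon\tau^p),\qquad \Delta=\tau_\beta^p-\|D\|_p^p+\|D+K\|_p^p.$$

We have $\|D\|_p\le\tau_\beta$. Applying $\ell$ blockwise shows that $\|K\|_p\le\|D+K\|_p$, and so $\|D\|_p\le2\|D+K\|_p$. Consequently
$$\Delta\ge\|K\|_p^p\qquad\text{and}\qquad\Delta\ge(\tau_\beta/2)^p.$$

The matrix $H_{S^*\eta}$ consists of a row of norm $\|\eta\|_{L^2}$ placed above $H_{S^{*2}\eta}$. By (5.5), the first row of $H_{S^{*2}\eta}$ also has norm $\|\eta\|_{L^2}$. Hence $\|H_{S^*\eta}\|_p\le2\|H_{S^{*2}\eta}\|_p=2\|K\|_p$, and
$$\tau\le\tau_\beta+2\|K\|_p\le4\Delta^{1/p}.$$

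For $\varepsilon$ below an absolute constant, it follows that $\|A+K\|_p\ge I+c\tau^p$ with an absolute $c>0$. Combining this with (5.6) and (5.7) gives
$$\|H_\Phi\|_p-N(\Phi)\ge c\tau^p-O(\tau^3).$$
Since $p\le5/2$, (5.4) makes the right side nonnegative once $\varepsilon$ is below another absolute constant. This contradicts $C>1$. Thus (2.3) holds for all $Y$ and $n$, and Theorem 1 follows from Section 2. ∎

## 6. Proof of Theorem 3

Identity (3.1) and the approximation in Section 2 give $\|\varphi\|_{L^4}\le\|H_\varphi\|_4$. This is the second assertion.

For the first, we use products in separate variables, as in [5, 9]. Let $0<s\le1/2$ and $m\ge1$, and put $g_j=(z_{2j-1}+z_{2j})/\sqrt2$. For each $J\subset\{1,\dots,m\}$ introduce a new variable $w_J$, and set
$$g_J=(1-s)^{(m-|J|)/2}s^{|J|/2}\prod_{j\in J}g_j,\qquad \varphi_{s,m}=\sum_Jw_Jg_J.$$
This polynomial has degree at most one in each variable, mean zero, and $L^2$ norm $1$.

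Its Hankel matrix has the form $\left(\begin{smallmatrix}0&V^T\\V&0\end{smallmatrix}\right)$, where $V$ is the column of the matrices $H_{g_J}$. Furthermore,
$$V^*V=\big((1-s)H_1^*H_1+sH_{g_1}^*H_{g_1}\big)^{\otimes m}.$$
Here $H_1^*H_1$ is the projection onto the constants, and $H_{g_1}^*H_{g_1}$ is the projection onto $\operatorname{span}\{1,g_1\}$. The matrix in parentheses thus has nonzero eigenvalues $1$ and $s$, so
$$\|H_{\varphi_{s,m}}\|_p^p=2(1+s^{p/2})^m. \tag{6.1}$$

For $1\le r<2$, integrate first in the variables $w_J$ and use Hölder's inequality. This gives
$$\|\varphi_{s,m}\|_{L^r}^r\le\int\Big(\sum_J|g_J|^2\Big)^{r/2}=\Big(\int_0^{2\pi}(1+s\cos\theta)^{r/2}\frac{d\theta}{2\pi}\Big)^m\le e^{-c_rms^2} \tag{6.2}$$
with $c_r>0$. The last step uses the uniform concavity of $u^{r/2}$ on $[1/2,3/2]$.

Let $\varphi_k$ be $\varphi_{s,m}$ with $s=2^{-k}$ and $m=k4^k$, using disjoint sets of variables for different $k$. Put $\varphi=\sum_{k\ge1}k^{-2}\varphi_k$. For each $p>4$, (6.1) is bounded in $k$. Hence $H_\varphi$ is square-free and belongs to every $\mathcal S_p$ with $p>4$.

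Suppose that $H_\varphi$ had a symbol $\psi\in L^q$ with $q>2$. Let $r$ be the conjugate exponent. By (6.2),
$$k^{-2}=\langle\psi,\varphi_k\rangle\le\|\psi\|_{L^q}\,e^{-c_rk/r}$$
for every $k$, which is impossible. ∎
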